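# Amplification and damping of energy density fluctuations at the QCD transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that the QCD crossover moderately damps the energy density fluctuations of the early universe. We determine when damping is possible, working in linear perturbation theory and assuming only $0\le P\le\varepsilon/3$ and $c_s^2\ge0$. Every primordial adiabatic mode with $k\le3.538\,aH$ at the end of the transition is amplified, whatever the order or shape of the transition, and this threshold is optimal. At each wavenumber below the threshold we find the exact range of the gain over all such equations of state. For a smooth crossover we also prove that short waves are damped, with an explicit error bound, and we derive a sum rule that measures the effect of making the crossover steeper.

## Introduction

About ten microseconds after the Big Bang, quarks and gluons were confined into hadrons and the plasma lost most of its relativistic degrees of freedom. Its pressure and sound speed dropped below their radiation values. Sound waves that crossed this epoch left it with a changed amplitude, which matters for the inhomogeneities present before nucleosynthesis and for induced gravitational waves.

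Schmid, Schwarz and Widerin [1] studied three model equations of state. They found growing subhorizon peaks for a first-order transition, peaks only near the horizon scale for a crossover, and no change far outside the horizon. Following Florkowski [2], Guardo, Greco and Ruggieri [3] integrated the fluctuation equations with lattice input. They reported a moderate damping, which weakens when a magnetic field makes the crossover steeper. Scalar transfer functions for the Standard Model have since been computed numerically [4,5], and those of [5] show a boost followed by a dip. Each of these calculations uses a particular equation of state.

Here we treat all stable equations of state with $0\le P\le\varepsilon/3$ at once. We construct a wave amplitude that cannot decrease until the mode is well inside the Hubble radius. This gives the optimal threshold below which damping is impossible, and we find the optimal upper bound on the gain in the same band. To our knowledge neither result has appeared before. We then prove the damping at short wavelengths. All decimal numbers derived below are evaluations of closed formulas.

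## Equations of state for the primordial plasma

We describe the strongly interacting and electroweak matter as one perfect fluid at zero chemical potential, with total energy density $\varepsilon$ and pressure $P(\varepsilon)$. This follows [1,4,5], and is appropriate because all mean free paths are far below the Hubble radius. It differs from [2,3], where the two sectors have separate velocities.

We call a continuous, piecewise $C^1$ equation of state *admissible* if

$$0\le P\le \varepsilon/3,\qquad c_s^2=dP/d\varepsilon\ge0. \tag{1}$$

The lattice equation of state [6] and the bag model both qualify. A magnetic background modelled by an isotropic equation of state, as in [3], is covered whenever (1) holds.

With $w=P/\varepsilon$, define

$$\beta=\tfrac32(1+w)\in[\tfrac32,2],\qquad \theta=2-\beta,\qquad \tau=\theta/\beta\in[0,\tfrac13],\qquad \gamma=3c_s^2 .$$

Radiation has $\theta=\tau=0$ and $\gamma=1$.

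We say that the transition is *over by* $\varepsilon_f$ if $P=\varepsilon/3$ for all $\varepsilon\le\varepsilon_f$. A subscript $f$ marks values at that density. Theorem 1 does not need this idealization, while Theorems 2 and 3 use it.

## Temperature and horizon evolution

Let a dot denote $d/dN$, with $N=\ln a$. For a comoving wavenumber $k>0$ put $u=k/(\sqrt3\,aH)$. In a flat universe the Friedmann equations and thermodynamics give

$$\dot H=-\beta H,\qquad \dot T=-\gamma T,\qquad \dot\beta=\beta(2\beta-3-\gamma),\qquad \dot u=(\beta-1)u. \tag{2}$$

Thus $u$ increases from zero. The combination

$$\hat u=(1+\tau)u=\frac{2u}{\beta}\quad\text{obeys}\quad \frac{d\ln\hat u}{dN}=\theta+\gamma\ge0. \tag{3}$$

We also need the background quantity

$$\varphi=\frac Ha\int_{-\infty}^N\frac{\beta a}{H}\,dN'=1-\frac Ha\int_{-\infty}^N\frac aH\,dN' . \tag{4}$$

The two forms agree because $a/H$ has logarithmic growth rate $1+\beta$. This rate lies in $[5/2,3]$, so $3/5\le\varphi\le2/3$.

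## Energy density fluctuations

The Bardeen potential $\Phi$, the comoving curvature perturbation $R$ and the comoving density contrast $\delta=\delta\varepsilon/\varepsilon$ satisfy the linearized Einstein equations [7]

$$\dot\Phi=-\Phi+\beta(R-\Phi),\qquad \dot R=-\frac{\gamma u^2}{\beta}\Phi,\qquad \delta=-2u^2\Phi. \tag{5}$$

We follow the primordial adiabatic mode, for which $\Phi$ is bounded and $R\to1$ as $a\to0$. Equivalently,

$$\Phi=\frac Ha\int_{-\infty}^N\frac{\beta a}{H}R\,dN',\qquad R=1-\int_{-\infty}^N\frac{\gamma u^2}{\beta}\Phi\,dN'. \tag{6}$$

By (3), $\int_{-\infty}^N\gamma u^2dN'\le\hat u^2/2$, so iteration of this Volterra system converges to a unique solution. Comparison with (4) shows that $\Phi/\varphi$ is a weighted average of the earlier values of $R$.

Introduce

$$D=-\delta/4=\tfrac12u^2\Phi,\qquad Z=R+\tau D,\qquad A^2=u^2Z^2+(Z-D)^2. \tag{7}$$

In a radiation era the general solution is $uR=A\sin(u+\psi_0)$ with constant $A$, and

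$$\delta=4A\left[\cos(u+\psi_0)-\frac{\sin(u+\psi_0)}{u}\right].$$

So $4A$ is the amplitude of the acoustic oscillation of $\delta$. At early times $A\to1$. We define the *gain* $G(k)$ as the constant value of $A$ after the transition. Pure radiation has $G=1$, and damping means $G<1$.

The choice (7) is suggested by the matching conditions of [8]. Both $\Phi$ and the uniform-density curvature $Z+D$ are continuous across a sudden change of $w$. During the transition, $A$ is therefore the amplitude that would remain if the fluid turned into radiation at that instant.

Let $u_*$ be the root in $(\pi/2,\pi)$ of

$$u^3=(4+u^2)\cot u\,(u\cot u-1). \tag{8}$$

We show below that it is unique. Its value is $u_*\simeq2.043$, so $\sqrt3\,u_*\simeq3.538$.

**Theorem 1.** *For every admissible equation of state, $A$ is nondecreasing from $a=0$ for as long as $\hat u\le u_*$, that is, as long as*

$$k\le\sqrt3\,u_*\cdot\tfrac34(1+w)\,aH .$$

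*During this period $A$ increases strictly wherever $P<\varepsilon/3$.*

For the Standard Model, whose minimum is $w\approx0.23$ [5], the condition includes all $k\le3.2\,aH$ throughout the QCD epoch.

*Proof.* By (3), the times at which $\hat u\le u_*$ form an initial interval. We proceed in four steps.

*Step 1: an exact identity.* Equation (2) gives $\dot\tau=-(1+\tau)(2\beta-3-\gamma)$. When this is combined with (5), the sound speed cancels:

$$\begin{aligned}\dot Z&=-(\beta-1)D+\tfrac12\theta u^2(Z-\tau D),\\ \dot D&=(\beta-1)(u^2Z-D)+\theta\left[\tfrac12u^2(Z-D)-2D\right].\end{aligned} \tag{9}$$

The terms proportional to $\beta-1$ drop out of the derivative of $A^2$. In terms of $y=D/Z$ we obtain

$$\frac{dA^2}{dN}=\theta Z^2Q(y),\qquad Q(y)=u^4(1-\tau y)+y(1-y)\left[4+(1-\tau)u^2\right], \tag{10}$$

and

$$\dot y=(\beta-1)(u^2-y+y^2)+\theta\,b(y),\qquad b(y)=\tfrac12u^2(1-2y+\tau y^2)-2y. \tag{11}$$

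In pure radiation $y$ equals $y_0(u)=1-u\cot u$. On $(0,\pi)$ this function is increasing, satisfies $y_0\ge u^2/3$, and solves $u\,dy_0/du=u^2-y_0+y_0^2$.

*Step 2: the threshold.* For $\pi/2\le u<\pi$ put $\kappa=-\cot u\ge0$ and

$$J(u)=\frac{y_0(y_0-1)(4+u^2)}{u^4}=\left(\frac\kappa u+\kappa^2\right)\left(1+\frac4{u^2}\right).$$

Equation (8) is $J=1$. We have $d\kappa/du=1+\kappa^2$, and the logarithmic derivative of $1+4/u^2$ is at least $-2/u$. Hence

$$\frac{J'(u)}{1+4/u^2}\ge\frac1u+\kappa\left(2-\frac3{u^2}-\frac\kappa u+2\kappa^2\right)\ge\frac1u+\kappa\left(2-\frac{25}{8u^2}\right)\ge\frac1u. \tag{12}$$

Since $J(\pi/2)=0$ and $J(2\pi/3)\simeq1.16$, the root is unique and $u_*<2\pi/3<2.1$. In particular $y_0<3$ for $u\le u_*$. Equation (12) also gives $J'>0.9$ on $[\pi/2,u_*]$, so on this interval

$$1-J(u)\ge0.9\,(u_*-u). \tag{13}$$

*Step 3: comparison with radiation.* We claim that

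$$Z>0\quad\text{and}\quad 0<y\le y_0(u)\qquad\text{for }0<u\le u_*. \tag{14}$$

At early times $Z\to1$ and $\Phi=\varphi+o(1)$, so $y$ is positive and tends to zero. It cannot reach zero later, because (11) gives $\dot y=\beta u^2/2>0$ there.

For the upper bound, $\tau y_0<1$ and $y_0\ge u^2/3$ imply $b(y_0)<u^2/2-2u^2/3<0$. The difference $e=y-y_0$ therefore satisfies $\dot e=\lambda e+\theta b(y_0)\le\lambda e$, where

$$\lambda=(\beta-1)(y+y_0-1)+\theta\left[\tfrac12\tau u^2(y+y_0)-u^2-2\right].$$

Thus $e(N)\le e(N_1)\exp\int_{N_1}^N\lambda\,dN'$. At early times $\lambda<0$ and $e\to0$. Letting $N_1\to-\infty$ gives $e\le0$ for as long as $Z>0$. But while $y$ is bounded, so is $\dot Z/Z$ by (9), and $Z$ cannot vanish. This proves (14).

*Step 4: positivity.* Suppose $\hat u\le u_*$ and $\theta>0$, so that $u<u_*$. The function $Q$ is concave in $y$, and $Q(0)=u^4>0$. By (14) it is enough to show $Q(y_0)>0$.

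If $u\le\pi/2$, then $y_0\le1$ and this is evident from (10). If $u>\pi/2$, write

$$\frac{Q(y_0)}{u^4}=1-J(u)-\tau\,\frac{y_0(u^2+1-y_0)}{u^2}. \tag{15}$$

The condition $\hat u\le u_*$ means $\tau\le(u_*-u)/u$. Also $y_0(u^2+1-y_0)\le(u^2+1)^2/4$. The last term subtracted in (15) is therefore at most $(u_*-u)f(u)$, where

$$f(u)=\tfrac14\left(u+2u^{-1}+u^{-3}\right).$$

This function is convex, and $f(1.5)$ and $f(2.1)$ are both below $0.8$. Together with (13), this gives $Q(y_0)\ge0.1\,u^4(u_*-u)>0$. The theorem follows from (10). ∎

We now turn to the final amplitude. Define

$$\varphi_*=1-\int_0^1\sqrt{\frac{3a^3}{4-a^3}}\,da\simeq0.631,\qquad G_{\max}(u)=\sqrt{u^2+\left(1-\tfrac12\varphi_*u^2\right)^2}.$$

**Theorem 2.** *Fix $u_f=k/(\sqrt3\,a_fH_f)>0$, and consider all admissible equations of state whose transition is over by $\varepsilon_f$.*

*(a) If $u_f\le u_*$, the possible values of the gain are exactly*

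$$1\le G\le G_{\max}(u_f). \tag{16}$$

*The lower value is attained only by pure radiation. The upper value is attained only by $P=\varepsilon_f/3$ for all $\varepsilon\ge\varepsilon_f$, which is a first-order transition with infinite latent heat.*

*(b) If $u_f>u_*$, some smooth crossover has $G<1$. Its $c_s^2$ can be taken uniformly as close to $1/3$ as desired.*

*Proof of (a).* By (3), $\hat u\le\hat u_f=u_f\le u_*$ throughout the transition. The lower bound and its equality case follow from Theorem 1.

For the upper bound set $a_f=1$. By (14), $\Phi>0$ and $R=Z(1-\tau y)>0$. So $R$ is nonincreasing and $0<R_f\le R\le1$. The averaging property in (6) then gives

$$\Phi\ge\tfrac35R_f,\qquad \varphi_fR_f\le\Phi_f\le\varphi_f. \tag{17}$$

Put $\Gamma(a)=\int_a^1\gamma\,da'/a'$. Energy conservation gives $\varepsilon+P=\frac43\varepsilon_fa^{-3}e^{\Gamma}$. Integrating once more,

$$\varepsilon_*\le\varepsilon\le e^{\Gamma}\varepsilon_*,\qquad \varepsilon_*(a)=\tfrac13\varepsilon_f\,(4a^{-3}-1)\ge\varepsilon_fa^{-3}.$$

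By (4), $\varphi_f=1-\int_0^1(\varepsilon_f/\varepsilon)^{1/2}da$, and $\varphi_*$ is the same expression with $\varepsilon_*$ in place of $\varepsilon$. Using $1-e^{-\Gamma/2}\le\Gamma/2$, we find

$$0\le\varphi_f-\varphi_*\le\tfrac12\int_0^1a^{3/2}\Gamma\,da=\tfrac15\int_0^1\gamma\,a^{3/2}da .$$

Equation (2) implies $u\ge u_fa$. Hence (6) and (17) give

$$1-R_f\ge\tfrac3{10}R_fu_f^2\int_0^1\gamma\,a\,da\ge\tfrac32R_fu_f^2\,(\varphi_f-\varphi_*).$$

Writing $D_*=\varphi_*u_f^2/2$ and using (17) again,

$$0\le D_f-R_fD_*\le\tfrac12u_f^2\left[(1-R_f)\varphi_f+R_f(\varphi_f-\varphi_*)\right]\le(1-R_f)\,\frac{u_f^2+1}{3}.$$

The gain is the length of the vector $(u_fR_f,\;R_f-D_f)$. The triangle inequality therefore yields

$$G\le R_f\,G_{\max}+(1-R_f)\,\frac{u_f^2+1}3 .$$

For $u_f\le2.1$ we have $(u_f^2+1)/3<\max(1,u_f)\le G_{\max}$. So $G\le G_{\max}$, and equality requires $R_f=1$. By (6), this means $\gamma=0$ for all $\varepsilon>\varepsilon_f$. In that case $R\equiv1$ and $\Phi_f=\varphi_*$, so equality does hold.

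Finally, consider the bag model with latent heat $L$. It has $P=\varepsilon_f/3$ on $[\varepsilon_f,\varepsilon_f+L]$ and $P=(\varepsilon-L)/3$ above. The bounds $\gamma\le1$, $u^2\le u_f^2a$ and $3/2\le\beta\le2$ are uniform in $L$. Dominated convergence in the iteration of (6) shows that $G$ is continuous in $L\in[0,\infty]$. It therefore takes every value in (16).

*Proof of (b).* Choose a smooth function $\chi(u)\ge0$, not identically zero, with compact support in $(u_*,\min(u_f,\pi))$. Set $\theta=s\chi(u)$ with $s>0$ small. Solve (2) for $u$ and $H$, with $\varepsilon=\varepsilon_f$ at $u=u_f$. This defines a smooth equation of state $P=(1-2\theta)\varepsilon/3$.

As $s\to0$, $\gamma=2\beta-3-\dot\beta/\beta$ tends uniformly to 1, so the equation of state is admissible. On the support of $\chi$ the solution of (9) tends uniformly to the radiation solution. Hence $Z\to\sin u/u>0$ and $Q\to u^4(1-J)$, which is strictly negative there by (12). For small $s$, (10) gives $G<1$. ∎

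For example, a mode with $k=a_fH_f$ is amplified by every admissible transition, but never by more than $6.5\%$. At the threshold the largest possible gain is about $2.07$.

For very long waves, (6) gives $R=1+O(u^2)$ and $\Phi=\varphi+O(u^2)$. Equation (10) then becomes

$$G=1+\frac{k^2}{6}\int_{-\infty}^{N_f}\frac{(1-3w)\,\varphi}{a^2H^2}\,dN+O(u_f^4).$$

The leading term is the superhorizon result of [1]. The first correction is positive and is fixed by the trace anomaly.

## Damping of short waves

We now specialize to a crossover. Assume that $\gamma$ is positive, continuous and piecewise $C^1$, and that $\gamma\to1$ and $w\to1/3$ as $a\to0$. Let the effective number of entropy degrees of freedom fall from a finite $g_i$ to $g_f<g_i$. Entropy conservation then makes $aT$ grow by the factor $(g_i/g_f)^{1/3}$.

Let $x=\int_0^t c_s\,dt'/a$ be the sound horizon. Define three background functions by

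$$\dot\nu=(\beta-\gamma)\nu-\gamma,\quad \nu_f=1,\qquad \rho=\frac{\sqrt\gamma\,aT}{\nu^2},\qquad \sigma=\frac12\frac{d\ln\rho}{dx}. \tag{18}$$

Integrating backwards shows that $\nu>0$. It also shows that $\nu\to1$ as $a\to0$, since $\beta-\gamma$ and $\gamma$ both tend to 1. After the transition $\nu=1$ and $\sigma=0$.

**Theorem 3.** *Let $G_\infty=(g_f/g_i)^{1/6}$. If $\sigma$ is integrable, then $|\ln(G/G_\infty)|\le\int|\sigma|\,dx$ for all $k$, and $G\to G_\infty$ as $k\to\infty$. If $\sigma$ has finite total variation $V$ on $(0,\infty)$, then*

$$\left|\ln\frac{G(k)}{G_\infty}\right|\le\frac{V+\int\sigma^2dx}{2k}. \tag{19}$$

*In that case every mode with $k>3\,(V+\int\sigma^2dx)/\ln(g_i/g_f)$ is damped, and*

$$\lim_{\Lambda\to\infty}\int_0^\infty\frac{\Lambda^2}{k^2+\Lambda^2}\,\ln\frac{G(k)}{G_\infty}\,dk=\frac\pi4\left[\sigma(0^+)+\int\sigma^2dx\right]. \tag{20}$$

The value $G_\infty$ is what the WKB approximation used in [1,5] predicts. It is about $0.75$ for $g_i=61.75$ and $g_f=10.75$. Once the problem is reduced to (21) below, the methods are classical. Bounds by $\int|\sigma|$ are familiar in one-dimensional scattering [9], and (20) is a trace formula of Buslaev–Faddeev type [10]. Related trace formulas are applied to cosmological particle production in [11].

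*Proof.* Put $E=u^2\Phi/\beta$. Equation (5) becomes $\dot R=-\gamma E$ and $\dot E=(\gamma-\beta)E+u^2R$. Set $X=\nu uR/\sqrt\gamma$ and $Y=R-\nu E$. Using (2), (18) and $k\,dx=\sqrt\gamma\,u\,dN$, we find

$$\frac{dX}{dx}=kY-2\sigma X,\qquad \frac{dY}{dx}=-kX. \tag{21}$$

At $x=0$ we have $(X,Y)=(0,1)$, and after the transition $X^2+Y^2=G^2$.

Write $(X,Y)=B(\sin\psi,\cos\psi)$ with $\psi(0)=0$. Then

$$\frac{d\psi}{dx}=k-\sigma\sin2\psi,\qquad \frac{d\ln B}{dx}=-\sigma+\sigma\cos2\psi.$$

Since $\int\sigma\,dx=\frac16\ln(g_i/g_f)$, it follows that

$$\ln(G/G_\infty)=\int\sigma\cos2\psi\,dx. \tag{22}$$

This gives the first bound. Next insert the identity

$$2k\cos2\psi=\frac{d}{dx}\sin2\psi+\sigma\sin4\psi$$

in (22) and integrate by parts. The boundary terms vanish, and (19) follows. If $\sigma$ is only integrable, the same identity shows that $\int h\cos2\psi\,dx\to0$ for every smooth compactly supported $h$. Approximating $\sigma$ by such $h$ in $L^1$ gives $G\to G_\infty$.

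For the sum rule, note that $r=e^{2i\psi}$ solves

$$\frac{dr}{dx}=2ikr+\sigma(1-r^2),\qquad r(0)=1.$$

For complex $k$ this implies

$$\frac{d|r|^2}{dx}=-4\,\mathrm{Im}\,k\;|r|^2+2\sigma\,\mathrm{Re}\,r\;(1-|r|^2),$$

so $|r|\le1$ when $\mathrm{Im}\,k\ge0$. The function $F(k)=\int\sigma r\,dx$ is therefore bounded and analytic in the upper half-plane, and continuous up to the real axis. There its real part is the even function (22). By Poisson's formula, the integral in (20) equals $\frac\pi2\Lambda F(i\Lambda)$.

At $k=i\Lambda$,

$$r(x)=e^{-2\Lambda x}+\int_0^xe^{-2\Lambda(x-x')}\,\sigma\,(1-r^2)\,dx'.$$

The last term is uniformly $O(1/\Lambda)$. Multiplied by $2\Lambda$, it tends boundedly to $\sigma(x)$ at every continuity point $x>0$. Hence $2\Lambda F(i\Lambda)\to\sigma(0^+)+\int\sigma^2dx$, which proves (20). ∎

The boundary term in (20) is nonnegative whenever $\gamma=1+o(a)$ at early times. To see this, put $\omega=(1+\nu)/\beta$, which satisfies

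$$\dot\omega=(3-\beta)(\omega-1)+\theta,\qquad \omega_f=1.$$

Integrating backwards gives $\omega\le1$, so $\nu\le1$. Therefore $\sigma(0^+)=-\lim_{x\to0}x^{-1}\ln\nu\ge0$.

In this case, suppose $\ln\rho$ changes by $\Delta\ln\rho$ over an interval $\Delta x$. The Cauchy–Schwarz inequality shows that the right side of (20) is at least $\pi(\Delta\ln\rho)^2/(16\,\Delta x)$. Since $\rho\propto c_s$, a rapid change of the sound speed forces a large integrated excess of $\ln G$ over $\ln G_\infty$. This is a precise sense in which a steeper crossover damps less efficiently, as observed in [3]. The short-wave limit itself depends only on $g_f/g_i$, so steepening at fixed $g_i$ and $g_f$ cannot change it.

## Conclusions

Damping by the QCD transition is restricted to sufficiently short waves. For every stable equation of state with $0\le P\le\varepsilon/3$ that departs from radiation and then returns to it, all primordial adiabatic modes with $k\le3.538\,a_fH_f$ are amplified. The threshold $\sqrt3\,u_*$ is optimal in this class, and (16) is the exact range of the gain below it. For a smooth crossover, short waves are damped by a factor tending to $(g_f/g_i)^{1/6}$, with the error controlled by (19).

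These results concern linear perturbations of a single perfect fluid. They do not include neutrino diffusion or anisotropic magnetic stresses. The examples that establish optimality of the threshold have $c_s^2$ slightly above $1/3$ over part of the transition. Imposing $c_s^2\le1/3$ as well leaves (16) exact, because the bag model satisfies this condition, but it may widen the band of guaranteed amplification. We have not determined the optimal threshold for that smaller class.
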